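# Anomalous transport from holography: exact results for strong constant fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anomalous $U(1)_V\times U(1)_A$ Maxwell theory in Schwarzschild-$AdS_5$ in constant vector and axial fields of arbitrary strength and orientation. The off-shell constitutive relations, previously known perturbatively or numerically, are obtained exactly in terms of a matrix hypergeometric series. They take a closed form for crossed and for collinear fields. The drift velocity of each chirality is subluminal, and in strong generic fields it approaches a principal null direction of the field. For $\mathbf E\cdot\mathbf B\neq0$ we construct exact time-dependent solutions that also obey the anomaly equation. At zero magnetic field the AC conductivity is found in closed form to all orders in the frequency and in the background electric field. The Ohmic state turns out to be unstable for $\kappa E>\frac{\sqrt2}{3}(\pi T)^2$. Above this threshold we prove the existence of states with a spontaneously rotating current and an enhanced DC conductivity.

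## 1 Introduction and summary

At long distances a charged plasma is governed by continuity equations, which must be closed by constitutive relations for the currents. With massless fermions the triangle anomaly affects both ingredients. Axial charge is produced at the rate $12\kappa\,\mathbf E\cdot\mathbf B$, where $\kappa$ is the anomaly coefficient. The currents acquire new terms, such as the chiral magnetic effect (CME) [1] and the chiral Hall effect [2].

Bu, Lublinsky and Sharon [3] derived such relations in a probe Maxwell–Chern–Simons model. They resummed all gradients for weak fields and proved that the CME is exact in a constant magnetic field. With electric or axial fields present, they computed the currents through third order in the fields. They also noted that these stationary relations conflict with the anomaly equation when $\mathbf E\cdot\mathbf B\ne0$. Derivative corrections were added in [4,5].

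The most complete strong-field study is that of Bu, Demircik and Lublinsky [6]. There the constant-field currents are parameterised by six functions of $\mathbf E$ and $\mathbf B$. One of them was known analytically at $\mathbf E=0$ [4,7]. Otherwise the functions, and their large-field behaviour, were obtained numerically. The recent gradient resummation [8] keeps $\mathbf B$ strong but $\mathbf E$ weak. Time-dependent collinear fields, for which the bulk problem is linear, were studied in [9,10].

The present work goes beyond these results in three directions.

- The constant-field problem is solved exactly, for all strengths and angles and including axial fields.
- The conflict with the anomaly equation is resolved by exact solutions of the full nonlinear bulk equations.
- All time derivatives are resummed in an arbitrarily strong electric field. This uncovers an instability and a new family of driven states.

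We set $\pi T=1$ and use covariant currents. The model splits into two independent chiral sectors,

$$\rho_\pm=\rho\pm\rho_5,\quad \mathbf J_\pm=\mathbf J\pm\mathbf J_5,\quad \mathbf E_\pm=\mathbf E\pm\mathbf E^a,\quad \mathbf B_\pm=\mathbf B\pm\mathbf B^a,\quad k_\pm=\pm12\kappa .\tag{1.1}$$

From now on the label $\pm$ is dropped. We write $\mathbf e=k\mathbf E/2$ and $\mathbf b=k\mathbf B/2$, with lengths $e$ and $b$.

The first part of our study concerns constant fields. For all $\mathbf E,\mathbf B,\rho$ the stationary bulk problem has exactly one regular solution, and its current is

$$\mathbf J=\mathbf E+\int_0^1du\,\big[\rho+k\,\mathbf E\cdot\mathbf B\,S(u)\big]\,Z(u)^T\mathbf b,\qquad S(u)=\tfrac12\arctan\sqrt u+\tfrac14\log\frac{(1+\sqrt u)^2}{1+u}.\tag{1.2}$$

The $3\times3$ matrix $Z$ is given by the geometrically convergent series (4.2). The coefficient of $\rho$ in (1.2) is a drift velocity $\mathbf v$, and it always obeys $|\mathbf v|<1$.

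To state the closed forms, define

$$\alpha,\beta=\frac{1\mp\sqrt{1-4b^2}}4,\qquad \mathcal F={}_3F_2\!\left(\alpha,\beta,1;\,1+\tfrac{ie}2,1-\tfrac{ie}2;\,1\right).\tag{1.3}$$

For crossed fields, $\mathbf J=\mathbf E+\rho\mathbf v$ with

$$\mathbf v=\frac{2\sqrt\pi}{\Gamma(\alpha)\Gamma(\beta)\,\mathcal F}\,\frac{\pi e/2}{\sinh(\pi e/2)}\,\frac{\mathbf b}{b^2}+\Big(1-\frac1{\mathcal F}\Big)\frac{\mathbf E\times\mathbf B}{B^2}.\tag{1.4}$$

The first term is the CME and the second is the chiral Hall current. For collinear fields, $\mathbf J=\sigma_L\mathbf E+\rho\mathbf v$. Here $\mathbf v$ keeps its known $\mathbf E=0$ value, and

$$\sigma_L=\sqrt{2/\pi}\;\sin\!\big[\pi(\alpha+\tfrac14)\big]\,\Gamma(1-\alpha)\Gamma(1-\beta).\tag{1.5}$$

Let $\lambda\ge0$ be the largest real root of $\lambda^4-(b^2-e^2)\lambda^2-(\mathbf e\cdot\mathbf b)^2=0$. If both fields grow at fixed ratio and angle, then

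$$\mathbf v\to\frac{\mathbf e\times\mathbf b+\lambda\mathbf b+(\mathbf e\cdot\mathbf b)\,\mathbf e/\lambda}{\lambda^2+e^2}\quad(\lambda>0),\qquad\qquad \mathbf v\to\frac{\mathbf E\times\mathbf B}{E^2}\quad(\lambda=0).\tag{1.6}$$

The first limit is a unit vector, and $(1,\mathbf v)$ is then a principal null direction of the field. The same velocity governs the Aristotelian electrodynamics of radiating charges [11]. It extends to electric fields the observation that the chiral magnetic wave becomes luminal at large $B$ [7].

For all constant $\mathbf E,\mathbf B$ there is also an exact solution of all the bulk equations, including the constraint, with

$$\rho(t)=\rho(0)+k\,\mathbf E\cdot\mathbf B\,t,\qquad \mathbf J(t)=\hat{\mathbf J}+\rho(t)\,\hat{\mathbf v},\qquad|\hat{\mathbf v}|<1 .\tag{1.7}$$

Here $\hat{\mathbf J}$ and $\hat{\mathbf v}$ depend on the fields only. For crossed or collinear fields $\hat{\mathbf v}=\mathbf v$. At a generic angle the two differ, starting at fifth order in the fields.

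In the second part we set $\mathbf B=0$ and perturb a constant electric field by $\delta\mathbf E\propto\exp(-i\omega t)$. Choose polarisations with $\delta\mathbf E\times\mathbf e=ih\,\delta\mathbf E$, so that $h=0,\pm e$. Then $\delta\mathbf J=\sigma\,\delta\mathbf E$ with

$$\sigma(\omega,h)=1+\frac{i\omega}2\Big[\log2+2\gamma_E+\psi(1+p_+)+\psi(1+p_-)\Big],\qquad p_\pm=\frac{-i(\omega-h)\pm\sqrt{2\omega^2-(\omega-h)^2}}4 .\tag{1.8}$$

Here $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. At $h=0$ this is the known equilibrium conductivity [12], up to a contact term. The poles of $\sigma$ lie at

$$\omega=-2iN\pm2\sqrt{N^2+iNh},\qquad N=1,2,\dots\tag{1.9}$$

A pole enters the upper half plane precisely when $e>2\sqrt2$. In physical units the Ohmic state $\mathbf J=\mathbf E$ is therefore unstable for

$$\kappa E>\kappa E_c=\frac{\sqrt2}3(\pi T)^2 .\tag{1.10}$$

For every $E>E_c$ there is an exact time-periodic state with

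$$\mathbf J=(1+y_h^2)\,\mathbf E+\mathbf J_\perp(t),\qquad y_h^2>0.\tag{1.11}$$

The transverse current $\mathbf J_\perp$ rotates about $\mathbf E$ with angular frequency exactly $6\kappa E/(\pi T)$. Near the threshold $y_h^2\simeq\frac67(E^2/E_c^2-1)$.

That a bulk electric field can destabilise Maxwell–Chern–Simons theory was discovered in [13]. There the field is radial and the unstable mode is spatially modulated. The mode found here is homogeneous, oscillates in time, and needs no charge density. A spontaneously rotating phase of a different kind arises in the D3/D7 model with parallel electric and magnetic fields [14].

Section 2 introduces the model. Section 3 reduces the bulk equations and proves an identity used throughout. Sections 4 and 5 contain the two studies, and section 6 concludes. Two existence proofs are placed in the appendices.

## 2 The holographic model: two chiral sectors

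We use the model of [3]. The bulk Lagrangian is

$$\mathcal L=-\tfrac14(F^V)^2-\tfrac14(F^a)^2+\frac{\kappa\,\epsilon^{MNPQR}}{2\sqrt{-g}}A_M\big[3F^V_{NP}F^V_{QR}+F^a_{NP}F^a_{QR}\big],$$

on the fixed background $ds^2=2\,dt\,dr-r^2f\,dt^2+r^2d\mathbf x^2$, with $f=1-r^{-4}$. Adding and subtracting the two field equations shows that each combination $V\pm A$ obeys

$$\nabla_NF^{NM}+\frac k8\,\frac{\epsilon^{MNPQR}}{\sqrt{-g}}F_{NP}F_{QR}=0 .\tag{2.1}$$

In radial gauge, the field of one sector is the external potential, plus $-\rho\,dt/(2r^2)$, plus a correction $a_t\,dt+\mathbf a\cdot d\mathbf x$. The correction vanishes at the boundary and is regular, by which we mean analytic at the horizon. The frame is fixed by $J^t=\rho$.

We take $\mathbf B$ constant and let $\mathbf E$ and $\rho$ depend at most on time. With $u=1/r^2$, the dictionary of [3] reads

$$\mathbf a=-\mathbf E\sqrt u-\tfrac14\dot{\mathbf E}\,u\log u+\big(\tfrac12\mathbf J-\tfrac14\dot{\mathbf E}\big)u+o(u).\tag{2.2}$$

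## 3 Anomalous Maxwell equations in the bulk

For homogeneous configurations the $t$-component of (2.1) integrates to $r^3\partial_ra_t+k\mathbf B\cdot\mathbf a=0$. The spatial components are

$$\partial_r(r^3f\partial_r\mathbf a)+2r\partial_r\dot{\mathbf a}+\dot{\mathbf a}-\mathbf E+k\mathbf B\Big(\frac\rho{r^3}+\partial_ra_t\Big)+k\,\partial_r\mathbf a\times(\mathbf E-\dot{\mathbf a})=0 .$$

The radial component is the constraint $\dot\rho=k\mathbf E\cdot\mathbf B$. Eliminating $a_t$ and writing a prime for $\partial_u$, we obtain

$$L_{\boldsymbol\varepsilon}\mathbf a=-\frac\rho2\mathbf b+\frac{\mathbf E-\dot{\mathbf a}}{4u^{3/2}}+\frac{\dot{\mathbf a}'}{\sqrt u},\qquad \boldsymbol\varepsilon=\frac k2(\mathbf E-\dot{\mathbf a}),\tag{3.1}$$

where

$$L_{\boldsymbol\varepsilon}\mathbf a\equiv\big((1-u^2)\mathbf a'\big)'-\mathbf a'\times\boldsymbol\varepsilon-\mathbf b\,(\mathbf b\cdot\mathbf a).$$

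Regard $\boldsymbol\varepsilon(u)$ for the moment as a given real analytic function on $[0,1]$. In the Taylor recursion at $u=1$, the $n$-th coefficient is multiplied by $n(2n+R)$, where $R\boldsymbol\xi=\boldsymbol\xi\times\boldsymbol\varepsilon(1)$. Since $R$ is antisymmetric, this matrix is invertible for $n\ge1$. Regular solutions are therefore labelled by their horizon values.

Let $\mathbf y$ be a real regular solution of $L_{\boldsymbol\varepsilon}\mathbf y=0$, and put $\mathbf P=(1-u^2)\mathbf y'$ and $\chi=\mathbf b\cdot\mathbf y$. Then

$$\chi'=\frac{\mathbf b\cdot\mathbf P}{1-u^2},\qquad \mathbf P'=\chi\,\mathbf b+\frac{\mathbf P\times\boldsymbol\varepsilon}{1-u^2}.\tag{3.2}$$

The electric field drops out of $\mathbf P\cdot\mathbf P'=(1-u^2)\chi\chi'$. Integrating from the horizon, where $\mathbf P=0$, gives

$$|\mathbf P(u)|^2=(1-u^2)\chi(u)^2-2\int_u^1\tilde u\,\chi(\tilde u)^2\,d\tilde u .\tag{3.3}$$

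This identity has two consequences.

**Unique solvability.** If $\mathbf y(0)=0$, then (3.3) forces $\mathbf P(0)=0$, so $\mathbf y\equiv0$. The map $\mathbf y(1)\mapsto\mathbf y(0)$ is thus invertible. Now let $\mathbf f$ be analytic on $(0,1]$ and $O(u^{-3/2})$ at the boundary. A regular particular solution of $L_{\boldsymbol\varepsilon}\mathbf a=\mathbf f$ is continuous at $u=0$, because the source is integrated twice. Hence there is exactly one regular solution with $\mathbf a(0)=0$.

**Causality.** For $\mathbf b\neq0$, the response to a unit density solves $L_{\boldsymbol\varepsilon}\mathbf a_\rho=-\mathbf b/2$. It equals $\mathbf a_\rho=\frac12(\mathbf y(0)-\mathbf y)$, where $\mathbf y$ is any regular homogeneous solution with $\chi(0)=1$. Its current is $\mathbf v=2\mathbf a_\rho'(0)=-\mathbf P(0)$. By (3.3),

$$1-|\mathbf v|^2=2\int_0^1u\,\chi^2\,du>0 .\tag{3.4}$$

## 4 Study I: constant fields of arbitrary strength

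### 4.1 Derivation of the constitutive relations

As in [3,6], we first treat $\rho$ as a given constant and leave the constraint aside. Then $\dot{\mathbf a}=0$ and $\boldsymbol\varepsilon=\mathbf e$. The function $S$ in (1.2) satisfies $(1-u^2)S'=\frac12(u^{-1/2}-1)$ and $S(0)=0$. Substituting $\mathbf a=-\mathbf ES+\tilde{\mathbf a}$ in (3.1) and (2.2) gives

$$L_{\mathbf e}\tilde{\mathbf a}=-\tfrac12\big(\rho+k\,\mathbf E\cdot\mathbf B\,S\big)\mathbf b,\qquad \mathbf J=\mathbf E+2\tilde{\mathbf a}'(0).\tag{4.1}$$

In the variable $w=(1-u)/2$,

$$L_{\mathbf e}=\partial_w\,w(1-w)\,\partial_w+\tfrac12R\,\partial_w-\mathbf b\mathbf b^T,\qquad R\boldsymbol\xi=\boldsymbol\xi\times\mathbf e .$$

This is a matrix hypergeometric operator in the sense of Tirao [15]. Choose a basis $\boldsymbol\xi_j$ with $R\boldsymbol\xi_j=-2\gamma_j\boldsymbol\xi_j$, so that $\gamma_j=0,\pm ie/2$. Three independent solutions of $L_{\mathbf e}\Phi_j=0$ are

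$$\Phi_j=\sum_{n\ge0}\mathbf c_{j,n}\,w^{n+\gamma_j},\qquad \mathbf c_{j,0}=\boldsymbol\xi_j,\qquad \mathbf c_{j,n}=\frac1m\Big(m+\frac R2\Big)^{-1}\big[m(m-1)+\mathbf b\mathbf b^T\big]\mathbf c_{j,n-1},\tag{4.2}$$

where $m=n+\gamma_j$. The series converge for $0<|w|<1$, and the physical range is $w\le\frac12$. Let $\Phi$ be the matrix with columns $\Phi_j$, and define $Z(u)=\Phi(u)\Phi(0)^{-1}$.

Since $R^T=-R$,

$$\Phi^TL_{\mathbf e}\tilde{\mathbf a}=\Big[(1-u^2)\Phi^T\tilde{\mathbf a}'-\big((1-u^2)\Phi'-R\Phi\big)^T\tilde{\mathbf a}\Big]' .$$

At the horizon $\Phi$ is bounded, and $(1-u^2)\Phi'-R\Phi\to0$ by the choice of $\gamma_j$. For a regular $\tilde{\mathbf a}$ with $\tilde{\mathbf a}(0)=0$ and a bounded source, therefore,

$$\Phi(0)^T\tilde{\mathbf a}'(0)=-\int_0^1\Phi^TL_{\mathbf e}\tilde{\mathbf a}\,du .\tag{4.3}$$

This also shows that $\Phi(0)$ is invertible. If $\Phi(0)\boldsymbol\xi=0$, then (4.3) and unique solvability make $\Phi(u)\boldsymbol\xi$ orthogonal to every polynomial source, so $\boldsymbol\xi=0$. Equations (4.1) and (4.3) now give (1.2), and (3.4) gives $|\mathbf v|<1$.

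Without axial fields, the six functions of [6] are read off from the $+$ sector:

$$\mathbf J_+=\sigma_e^0\mathbf E+\kappa^2(\mathbf E\cdot\mathbf B)\big[\delta\sigma_\chi^0\mathbf B+\kappa\sigma_s^0\,\mathbf B\times\mathbf E\big]+\rho_+\big[\kappa\sigma_\chi^0\mathbf B+\kappa^2\sigma_{\chi H}^0\mathbf B\times\mathbf E+\kappa^3\sigma_{\chi e}^0(\mathbf E\cdot\mathbf B)\mathbf E\big].$$

### 4.2 Results: closed forms

Introduce $\tau=\operatorname{artanh}u$, so that $\partial_\tau=(1-u^2)\partial_u$, and $z=1-u^2$.

**Crossed fields.** For $\mathbf e\cdot\mathbf b=0$, the system (3.2) gives $\mathbf e\cdot\mathbf P=0$ and

$$\partial_\tau\chi=\mathbf b\cdot\mathbf P,\qquad \partial_\tau(\mathbf b\cdot\mathbf P)=b^2z\chi+(\mathbf e\times\mathbf b)\cdot\mathbf P,\qquad(\mathbf e\times\mathbf b)\cdot\mathbf P=-e^2(\chi-\chi_h).$$

Here $\chi_h$ is the horizon value. Thus $\partial_\tau^2\chi+e^2(\chi-\chi_h)=b^2z\chi$. Using $\partial_\tau^2z^n=4n^2z^n-2n(2n+1)z^{n+1}$, the regular solution is

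$$\chi=\chi_h\sum_{n\ge0}t_nz^n,\qquad t_n=\prod_{m=0}^{n-1}\frac{4m^2+2m+b^2}{4(m+1)^2+e^2}=\frac{(\alpha)_n(\beta)_n}{|(1+ie/2)_n|^2}.\tag{4.4}$$

The condition $\chi=1$ at $u=0$ fixes $\chi_h=1/\mathcal F$. Hence $(\mathbf e\times\mathbf b)\cdot\mathbf v=e^2(1-1/\mathcal F)$.

At large $n$, $t_n\simeq Cn^{-3/2}$ with $C=|\Gamma(1+ie/2)|^2/[\Gamma(\alpha)\Gamma(\beta)]$. It follows that

$$\sum_nt_nz^n=\mathcal F-2\sqrt\pi\,C\,u+o(u),$$

so $\mathbf b\cdot\mathbf v=2\sqrt\pi\,C/\mathcal F$. This proves (1.4). At $e=0$, Gauss' summation turns it into the known result [4,6,7]

$$\mathbf v=\frac{2\,\Gamma(1-\alpha)\Gamma(1-\beta)}{\Gamma(\alpha)\Gamma(\beta)}\,\frac{\mathbf b}{b^2}.$$

**Collinear fields.** Now $Z^T\mathbf b=p(u)\,\mathbf b$, where $p=P_\nu(u)/P_\nu(0)$ is a Legendre function with $\nu=-2\alpha$. It does not depend on $e$. Using $b^2p=((1-u^2)p')'$ and integrating by parts,

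$$\sigma_L=1+2b^2\int_0^1Sp\,du=p(1)-\int_0^1u^{-1/2}p'\,du=-\tfrac12M(-\tfrac32).$$

Here $M(s)$ is the analytic continuation of $\int_0^1u^sp\,du$. The last step continues the identity $\int_0^1u^sp'\,du=p(1)-sM(s-1)$ to $s=-\frac12$. The standard formulae [16]

$$\int_0^1u^sP_\nu\,du=\frac{\sqrt\pi\,2^{-s-1}\Gamma(1+s)}{\Gamma\big(1+\frac{s-\nu}2\big)\Gamma\big(\frac{3+s+\nu}2\big)},\qquad P_\nu(0)=\frac{\sqrt\pi}{\Gamma(1-\alpha)\Gamma(1-\beta)},$$

together with the reflection formula, give (1.5). By Stirling's formula, $\sigma_L\simeq\sqrt{\pi b}$ at large $b$.

**Weak magnetic field.** At $\mathbf b=0$ one has $Z=\exp(R\tau)$. At $B=0$ and any $E$, therefore,

$$\sigma_\chi^0=\frac{18\pi\kappa E}{\sinh3\pi\kappa E},\qquad \delta\sigma_\chi^0-i\kappa E\,\sigma_s^0=72\int_0^1S\,\exp(6i\kappa E\tau)\,du .\tag{4.5}$$

Expanding $Z$ in $E$ reproduces the perturbative values [3,6]

$$\sigma^0_\chi=6,\qquad \sigma^0_{\chi H}=-36\log2,\qquad \sigma^0_{\chi e}=9\pi^2,\qquad \delta\sigma_\chi^0=18(\pi-2\log2).$$

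At large $E$ the integral in (4.5) is controlled by the endpoint behaviour $S\,du/d\tau=\sqrt\tau-\tau/2+O(\tau^{5/2})$. The table compares the exact asymptotics with the numerical estimates of [6].

| Limit | Coefficient | Ref. [6] | Exact asymptotics |
|---|---|---|---|
| $B=0,\ E\to\infty$ | $\sigma_\chi^0$ | not a power law | $36\pi\kappa E\exp(-3\pi\kappa E)$ |
| | $\sigma_{\chi e}^0$ | $6.04\,(\kappa E)^{-2}$ | $6\,(\kappa E)^{-2}$ |
| | $\sigma_s^0$ | $-3.069\,(\kappa E)^{-5/2}$ | $-\sqrt{3\pi}\,(\kappa E)^{-5/2}$ |
| | $\delta\sigma_\chi^0$ | $-2.243\,(\kappa E)^{-3/2}$ | $-\sqrt{3\pi}\,(\kappa E)^{-3/2}+(\kappa E)^{-2}$ |
| $E=0,\ B\to\infty$ | $\delta\sigma_\chi^0$ | $3.349\,(\kappa B)^{-3/2}$ | $\sqrt{6\pi}\,(\kappa B)^{-3/2}-(\kappa B)^{-2}$ |

Since $\sqrt{3\pi}\approx3.070$, the first three rows agree. The two estimates of $\delta\sigma^0_\chi$ are not the true asymptotic coefficients. In both cases the next term decays only slightly faster and has the sign of the discrepancy.

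### 4.3 The strong-field limit

Replace $(\mathbf e,\mathbf b)$ by $\Lambda(\mathbf e,\mathbf b)$, with $\mathbf b\ne0$, and let $\Lambda\to\infty$. Consider the solution of (3.2) with $(\chi,\mathbf P)=(1,-\mathbf v)$ at $u=0$. By (3.3), $|\mathbf P|\le|\chi|$. A zero of $\chi$ in $[0,1)$ would make the solution trivial, so $\chi>0$.

Take any subsequence along which $\mathbf v$ converges. On compact intervals of $s=\Lambda u$, the solution converges to a solution of

$$\partial_s\chi=\mathbf b\cdot\mathbf P,\qquad\partial_s\mathbf P=\chi\mathbf b+\mathbf P\times\mathbf e,\qquad|\mathbf P|\le\chi .\tag{4.6}$$

This flow is a one-parameter group of Lorentz transformations. For $\lambda>0$ it has two null eigenvectors with eigenvalues $\pm\lambda$, and it rotates the spacelike plane orthogonal to them.

The growing component is absent. If $\mathbf e\cdot\mathbf b\neq0$, integrating $\mathbf e\cdot\mathbf P'$ over the bulk gives

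$$\int_0^\Lambda\chi\,ds=\frac{\mathbf e\cdot\mathbf v}{\mathbf e\cdot\mathbf b}\le\frac e{|\mathbf e\cdot\mathbf b|},$$

so the limit is integrable. If $\mathbf e\cdot\mathbf b=0$, then (4.4) gives $\chi\le1$.

Without a growing component, $\chi^2-|\mathbf P|^2$ equals minus the squared length of the spacelike component. The inequality in (4.6) forces that component to vanish as well. Hence $(1,-\mathbf v)$ tends to the decaying eigenvector, which obeys $\lambda\mathbf v=\mathbf b+\mathbf e\times\mathbf v$ and $\lambda=\mathbf b\cdot\mathbf v$. Solving these equations gives the first limit in (1.6).

The case $\lambda=0$ means crossed fields with $e\ge b$. Here $t_n\to(b/e)^{2n}$.

- For $e>b$, each factor in (4.4) is at most $\max\{b^2/e^2,\ m(m+\frac12)/(m+1)^2\}$. The products of these bounds are $O(n^{-3/2})$, so $\mathcal F\to e^2/(e^2-b^2)$ by dominated convergence. The CME term in (1.4) is a power of $\Lambda$ times $\exp[-\pi\Lambda(e-b)/2]$.
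- For $e=b$, $\mathcal F\to\infty$ and the Hall term tends to a unit vector. The bound $|\mathbf v|<1$ then removes the CME term.

Both cases give the second limit in (1.6).

### 4.4 Putting the currents on-shell

If $\mathbf E\cdot\mathbf B=0$, the solution of section 4.1 already satisfies the constraint. Suppose that $\mathbf E\cdot\mathbf B\ne0$ and $\dot\rho=k\mathbf E\cdot\mathbf B$. Appendix A proves that the nonlinear problem

$$L_{\boldsymbol\varepsilon}\boldsymbol\varepsilon=0,\qquad\boldsymbol\varepsilon(0)=\mathbf e\tag{4.7}$$

always has a regular solution. Given one, define

$$\mathbf a=\rho(t)\,\mathbf a_\rho(u)+\mathbf a_E(u),\qquad\mathbf a_\rho=\frac{\mathbf e-\boldsymbol\varepsilon}{2\,\mathbf e\cdot\mathbf b}.$$

Then $\frac k2(\mathbf E-\dot{\mathbf a})=\boldsymbol\varepsilon$, as (3.1) requires, and $L_{\boldsymbol\varepsilon}\mathbf a_\rho=-\mathbf b/2$. What remains of (3.1) is

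$$L_{\boldsymbol\varepsilon}\mathbf a_E=\frac{\mathbf E-\dot{\mathbf a}}{4u^{3/2}}+\frac{\dot{\mathbf a}'}{\sqrt u}.$$

The source is known and independent of time, so section 3 supplies a unique $\mathbf a_E$. This proves (1.7), with $\hat{\mathbf v}=2\mathbf a_\rho'(0)$ obeying (3.4). For collinear fields one can take $\boldsymbol\varepsilon=p(u)\,\mathbf e$. This gives $\hat{\mathbf v}=\mathbf v$ and recovers the trailing current of [10].

At a generic angle, $\mathbf X=2\mathbf a_\rho$ obeys

$$L_{\mathbf e}\mathbf X+(\mathbf e\cdot\mathbf b)\,\mathbf X'\times\mathbf X=-\mathbf b .$$

The off-shell equation lacks the quadratic term. For weak fields, $\mathbf X=\ell\,\mathbf b+m\,\mathbf b\times\mathbf e+\dots$, with $\ell=\log(1+u)$, $(1-u^2)m'=\ell-\log2$ and $m(0)=0$. Integrating the quadratic term over the bulk gives, at leading order,

$$\hat{\mathbf v}-\mathbf v=c\,(\mathbf e\cdot\mathbf b)\,\mathbf b\times(\mathbf b\times\mathbf e),\qquad c=\int_0^1(\ell'm-m'\ell)\,du=\frac{\pi^2\log2}{24}-\frac{\zeta(3)}4\ne0 .\tag{4.8}$$

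To evaluate $c$, substitute $x=(1-u)/(1+u)$ and use

$$\int_0^1\frac{\log(1+x)}x\,dx=\frac{\pi^2}{12},\qquad\int_0^1\frac{\log^2(1+x)}x\,dx=\frac{\zeta(3)}4 .$$

Thus inserting $\rho(t)$ into the stationary relation misses even the leading late-time growth of the current. Time derivatives of $\rho$ are not small here, and (4.7) resums them.

## 5 Study II: time-dependent transport in a strong electric field

Set $\mathbf B=0$, so that $\rho$ drops out of (3.1). Let $\mathcal A$ be the full spatial potential, whose boundary value obeys $\dot{\mathcal A}=-\mathbf E$. We use the coordinates $\tau$ and $\theta=t+S(u)$. The time $\theta$ is regular at the horizon and equals $t$ at the boundary.

At fixed $t$ one has $(1-u^2)\partial_u=\partial_\tau+\frac12(u^{-1/2}-1)\partial_\theta$. Equations (3.1) and (2.2) become

$$\partial_\tau^2\mathcal A-\partial_\tau\partial_\theta\mathcal A-\frac U4\partial_\theta^2\mathcal A+\frac k2\,\partial_\tau\mathcal A\times\partial_\theta\mathcal A=0,\qquad\mathbf J=\mathbf E+\lim_{u\to0}\Big(2\partial_\tau\mathcal A+\frac{\dot{\mathbf E}}2\log u\Big),\tag{5.1}$$

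where

$$U=\frac1u-1=\frac{2x}{1-x},\qquad x=\exp(-2\tau).$$

Regular means analytic at $x=0$. The Ohmic state is $\mathcal A=-\mathbf E\,\theta$.

### 5.1 All-order resummation and the instability

Add a perturbation $\boldsymbol\xi\,\Psi(\tau)\exp(-i\omega\theta)$ with $\boldsymbol\xi\times\mathbf e=ih\boldsymbol\xi$. At linear order,

$$\partial_\tau^2\Psi+i(\omega-h)\,\partial_\tau\Psi+\frac{\omega^2}4U\Psi=0 .\tag{5.2}$$

In the variable $x$ this is the hypergeometric equation. Its regular solution is

$$\Psi={}_2F_1(p_+,p_-;1+p_++p_-;x),\qquad p_++p_-=-\tfrac i2(\omega-h),\qquad p_+p_-=-\tfrac18\omega^2 .$$

Near the boundary, $1-x=2u+O(u^2)$ and [17]

$$\Psi=\frac{\Gamma(1+p_++p_-)}{\Gamma(1+p_+)\Gamma(1+p_-)}\Big\{1-\frac{\omega^2u}4\big[\log2u-1+2\gamma_E+\psi(1+p_+)+\psi(1+p_-)\big]+\dots\Big\}.\tag{5.3}$$

The amplitude of $\delta\mathbf E$ is $i\omega\Psi|_{u=0}\,\boldsymbol\xi$. Substituting (5.3) in (5.1) gives (1.8).

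As a check, at $h=0$ the result expands as $1+\frac{\log2}2i\omega+\frac{\pi^2}{24}\omega^2+\dots$, in agreement with $\sigma_e$ of [3] at zero momentum. For purely vector external fields and circular polarisation, the vector and axial responses are $\frac12[\sigma(\omega,h)\pm\sigma(\omega,-h)]$.

For $\operatorname{Im}\omega\ge0$ we have $\operatorname{Re}(p_++p_-)\ge0$. The regular solution is then unique and the numerator in (5.3) is finite. A source-free mode exists exactly when one of $p_\pm$ is a negative integer $-N$, that is, when

$$\omega^2+4iN(\omega-h)-8N^2=0 .$$

The roots are (1.9). Write $\sqrt{N^2+iNh}=N(c_1+ic_2)$, so that $c_1^2-c_2^2=1$ and $2c_1c_2=h/N$. A root has $\operatorname{Im}\omega>0$ if and only if $|c_2|>1$, which is equivalent to $|h|>2\sqrt2N$.

All homogeneous modes are therefore damped for $e<2\sqrt2$, and at least one grows for $e>2\sqrt2$. This is (1.10). The first unstable mode is simply $\Psi=1-x$, as can be checked directly in (5.2). It crosses the real axis at $\omega=h$.

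### 5.2 Beyond the linear regime: rotating states

Take $\hat{\mathbf z}$ along $\mathbf e$, so that $\mathbf E=E_z\hat{\mathbf z}$ with $E_z=2e/k$. The marginal mode suggests the ansatz

$$\mathcal A=\big[-E_z\theta+g(\tau)\big]\hat{\mathbf z}+\frac2k\,y(\tau)\,\mathbf n,\qquad\mathbf n=\big(\cos(e\theta+\varphi),\ \sin(e\theta+\varphi),\ 0\big),$$

with $g(0)=y(0)=0$ and an arbitrary phase $\varphi$. The external field is unchanged.

The $\hat{\mathbf z}\times\mathbf n$ component of (5.1) holds identically. The $\hat{\mathbf z}$ component is $\partial_\tau^2g+E_z\,y\,\partial_\tau y=0$. By regularity it integrates to $\partial_\tau g=\frac12E_z(y_h^2-y^2)$, where $y_h$ is the horizon value of $y$. The $\mathbf n$ component is then

$$\partial_\tau^2y+\frac{e^2}4\big[U-2(y_h^2-y^2)\big]y=0 .\tag{5.4}$$

The boundary current is

$$\mathbf J=(1+y_h^2)\,\mathbf E+\frac4k\,\partial_\tau y(0)\,\mathbf n(t).$$

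Appendix B proves that (5.4) has a nonzero regular solution with $y(0)=0$ if and only if $e>2\sqrt2$. It also derives the behaviour near the threshold. This establishes (1.11). For a purely vector field the two chiralities have the same threshold and rotate in opposite senses.

## 6 Conclusions

We have obtained the constant-field constitutive relations of the model of [3] to all orders in the vector and axial fields. The six coefficients computed numerically in [6] all follow from (1.2). When the anomaly pumps charge, the stationary relations are replaced by the exact solutions (1.7).

The resummed conductivity (1.8) shows that the stationary description has a limited range. At zero magnetic field the Ohmic state is unstable for $\kappa E>\frac{\sqrt2}3(\pi T)^2$, and time-periodic states with a larger DC current exist there. Large-$E$ stationary formulae at $B=0$, including those in section 4.2, therefore describe an unstable branch.

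Several questions remain open. At a generic angle, $Z$ is a series that we have not reduced to classical functions. Uniqueness for (4.7) is shown only for small $b$. We have not analysed inhomogeneous perturbations, which might lower the threshold, nor stability at $B\ne0$, nor the stability of the rotating states. All results hold in the probe limit, which neglects Joule heating and will eventually fail as the charge in (1.7) grows.

## A Existence of the on-shell profile

Both appendices use the Briot–Bouquet theorem [18]. Let $f$ be analytic with $f(0,X_0)=0$, and suppose no eigenvalue of $\partial_Xf(0,X_0)$ is a positive integer. Then $w\,dX/dw=f(w,X)$ has exactly one analytic solution with $X(0)=X_0$, and this solution depends analytically on parameters.

Put $(1-u^2)\boldsymbol\varepsilon'=w\boldsymbol\Pi$. Equation (4.7) becomes

$$w\,\partial_w\boldsymbol\varepsilon=-\frac{w\boldsymbol\Pi}{2(1-w)},\qquad w\,\partial_w\boldsymbol\Pi=-\boldsymbol\Pi-2\mathbf b(\mathbf b\cdot\boldsymbol\varepsilon)-\frac{\boldsymbol\Pi\times\boldsymbol\varepsilon}{2(1-w)} .$$

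For any horizon value $\boldsymbol\varepsilon_h$, the vanishing of the right-hand side at $w=0$ fixes $\boldsymbol\Pi(0)$. The eigenvalues are $0$, $-1$ and $-1\pm i|\boldsymbol\varepsilon_h|/2$. Hence there is a unique local regular solution.

Identity (3.3) applies with $\mathbf y=\boldsymbol\varepsilon$ and gives $|\boldsymbol\varepsilon'|\le b|\boldsymbol\varepsilon|/\sqrt{1-u^2}$. The solution therefore extends to $u=0$. This defines a map $T_{\mathbf b}:\boldsymbol\varepsilon_h\mapsto\boldsymbol\varepsilon(0)$ that is smooth in $\boldsymbol\varepsilon_h$ and $\mathbf b$. Moreover,

$$\big((1-u^2)\,\boldsymbol\varepsilon\cdot\boldsymbol\varepsilon'\big)'=(1-u^2)|\boldsymbol\varepsilon'|^2+(\mathbf b\cdot\boldsymbol\varepsilon)^2\ge0 .$$

Integrating from the horizon gives $\boldsymbol\varepsilon\cdot\boldsymbol\varepsilon'\le0$, so $|T_{\mathbf b}\boldsymbol\varepsilon_h|\ge|\boldsymbol\varepsilon_h|$.

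The map $T_0$ is the identity. The homotopy $T_{s\mathbf b}$, $0\le s\le1$, never takes the value $\mathbf e$ on the sphere $|\boldsymbol\varepsilon_h|=e+1$. By invariance of the Brouwer degree, $T_{\mathbf b}\boldsymbol\varepsilon_h=\mathbf e$ has a solution.

Every solution lies in the ball $|\boldsymbol\varepsilon_h|\le e$. For small $b$ the map is $C^1$-close to the identity there, so the solution is unique and analytic in the fields. This justifies the expansion in (4.8).

## B Existence and threshold of the rotating states

In this appendix a prime denotes $\partial_\tau$. Apply the Briot–Bouquet theorem to (5.4) in the variable $x$. The eigenvalues are $\pm iey_h/2$, so each $y_h$ determines one regular solution, and $y_h=0$ gives $y\equiv0$. We may take $y_h>0$. The ratio $\eta=y/y_h$ is analytic in $e^2$ and $y_h^2$, including at $y_h=0$.

**A priori bound.** Let $d=y_h^2-y^2$. Near the horizon

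$$\eta=1-\frac{e^2x}{2(4+e^2y_h^2)}+\dots,$$

so $d>0$ there. Define

$$H=y'^2+\frac{e^2}4\,d\,(d-U),\qquad\text{so that}\qquad H'=-\frac{e^2}4U'd,\qquad H(\infty)=0 .$$

Since $U'<0$, $H$ stays negative on moving towards the boundary as long as $d>0$. At a first zero of $d$ we would have $H=y'^2\ge0$, a contradiction. Hence $d>0$ and $H<0$ for all $\tau>0$.

It follows that $d\le\min(U,y_h^2)\le y_h\sqrt U$, and

$$|y'|\le\frac e2\sqrt{y_h}\;U^{3/4}.\tag{B.1}$$

The function $U^{3/4}$ is integrable on $(0,\infty)$. So $y(0)$ exists and is continuous in $y_h$, and $y_h-y\le C_0\,e\sqrt{y_h}$ with a numerical constant $C_0$. In particular $y$ has no zero on $[0,\infty)$ when $y_h>C_0^2e^2$.

If $y(0)=0$, then (B.1) makes $Uy$ integrable at the boundary, so $y'(0)$ is finite. It is nonzero, since otherwise Gronwall's inequality would give $y\equiv0$.

**Comparison identity.** The function $y_0=1-x$ solves $y_0''+2Uy_0=0$. Its Wronskian with $\eta$ obeys

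$$(\eta y_0'-\eta'y_0)\big|_{\tau_0}=\int_{\tau_0}^\infty\Big[\frac{e^2}2\,d-\frac{e^2-8}4\,U\Big]\eta\,y_0\,d\tau .\tag{B.2}$$

**No solution for $e\le2\sqrt2$.** Suppose $y(0)=0$, and let $\tau_0\ge0$ be the largest zero of $\eta$. The left side of (B.2) is then non-positive and the right side is positive, which is impossible.

**Existence for $e>2\sqrt2$.** At $y_h=0$ we have $d=0$. If $\eta$ were positive for all $\tau>0$, then (B.2) at $\tau_0=0$ would equate $2\eta(0)\ge0$ to a negative number. So $\eta$ has a zero at some $\tau>0$. Such zeros are simple and persist under small changes of $y_h$.

The set of $y_h>0$ for which $y$ has a zero at $\tau>0$ is thus nonempty, open and bounded. At its supremum $y>0$ for all $\tau>0$, because the set is open. Also $y(0)=0$, because otherwise nearby solutions would have no zero either. This is the required solution.

**Near the threshold.** As $e\downarrow2\sqrt2$, the values $y_h$ of these positive solutions stay bounded. They must tend to zero, since a positive limit would give a solution at $e=2\sqrt2$. Hence $\eta\to y_0$. We have

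$$\int_0^\infty Uy_0^2\,d\tau=\frac12,\qquad\int_0^\infty(1-y_0^2)\,y_0^2\,d\tau=\frac7{24}.$$

Inserting these in (B.2) at $\tau_0=0$ gives

$$y_h^2=\frac67\Big(\frac{e^2}8-1\Big)\big(1+o(1)\big).$$

## References

1. K. Fukushima, D. E. Kharzeev and H. J. Warringa, *The chiral magnetic effect*, arXiv:0808.3382.
2. S. Pu, S.-Y. Wu and D.-L. Yang, *Chiral Hall effect and chiral electric waves*, arXiv:1407.3168.
3. Y. Bu, M. Lublinsky and A. Sharon, *Anomalous transport from holography: Part I*, arXiv:1608.08595.
4. Y. Bu, M. Lublinsky and A. Sharon, *Anomalous transport from holography: Part II*, arXiv:1609.09054.
5. Y. Bu, T. Demircik and M. Lublinsky, *Nonlinear chiral transport from holography*, arXiv:1807.08467.
6. Y. Bu, T. Demircik and M. Lublinsky, *Chiral transport in strong fields from holography*, arXiv:1903.00896.
7. K. Landsteiner, Y. Liu and Y.-W. Sun, *Negative magnetoresistivity in chiral fluids and holography*, arXiv:1410.6399; D. E. Kharzeev and H.-U. Yee, *Chiral magnetic wave*, arXiv:1012.6026.
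8. M. Lublinsky and H. Tzarfati, *Chiral plasma under strong magnetic fields: a holographic analysis of transport phenomena*, arXiv:2606.10689.
9. M. Ammon, S. Grieninger, A. Jimenez-Alba, R. P. Macedo and L. Melgar, *Holographic quenches and anomalous transport*, arXiv:1607.06817.
10. M. Haack, D. Sarkar and A. Yarom, *Probing anomalous driving*, arXiv:1812.08210.
11. T. Jacobson, *Structure of Aristotelian electrodynamics*, arXiv:1504.07311, and the work of A. Gruzinov cited there.
12. R. C. Myers, A. O. Starinets and R. M. Thomson, *Holographic spectral functions and diffusion constants for fundamental matter*, arXiv:0706.0162.
13. S. Nakamura, H. Ooguri and C.-S. Park, *Gravity dual of spatially modulated phase*, arXiv:0911.0679; H. Ooguri and C.-S. Park, *Holographic end-point of spatially modulated phase transition*, arXiv:1007.3737.
14. D. E. Kharzeev and H.-U. Yee, *Chiral helix in AdS/CFT with flavor*, arXiv:1109.0533.
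15. J. A. Tirao, *The matrix-valued hypergeometric equation*, Proc. Natl. Acad. Sci. USA **100** (2003) 8138.
16. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7.126 and 8.756.
17. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, 15.3.11.
18. K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé*, Vieweg (1991), chapter 4.
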